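\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\rz}{\widetilde{\zeta}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\title{An elementary proof of the monodromy duality for invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ebeling and Gusein-Zade found a Saito duality between the zeta functions of geometric roots of the monodromy of a chain or loop polynomial and of its Berglund--H\"ubsch transpose. We prove it by one substitution, the same for chains and loops, which makes the equation of the Milnor fibre linear in a variable. One clause of the original theorem, that all geometric roots have the same zeta function, is false. It holds for the roots which generate the symmetry group, and we determine exactly when it holds for all roots. We also give a short proof of the companion theorem in three variables.
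\end{abstract}

\section*{Introduction}

K.~Saito \cite{Sa} discovered that Arnold's strange duality \cite{Ar} can be read off from the monodromy. Let $\varphi(t)=\prod_m(1-t^m)^{s_m}$ be a finite product with integer exponents. If all $m$ which occur divide $d$, the \emph{Saito dual} of $\varphi$ with respect to $d$ is
$$
\varphi^*(t)=\prod_m(1-t^{d/m})^{-s_m}.
$$
This operation exchanges the characteristic polynomials of dual exceptional unimodular singularities. To go beyond these singularities one also needs the formal powers
$$
\varphi^{(k)}(t)=\prod_m\bigl(1-t^{m/\gcd(m,k)}\bigr)^{\gcd(m,k)s_m}.
$$
A product $\psi$ of the same kind with $\psi^{(k)}=\varphi$ is called a \emph{formal root} of $\varphi$ of degree $k$.

Let $f$ be an invertible polynomial in $n$ variables and $f^T$ its transpose. Let $d$ be their common canonical degree, and let $c$, $c^T$ be the greatest common divisors of their canonical weights (Section~\ref{sec:inv}). Extending a result of \cite{ET}, W.~Ebeling and S.~M.~Gusein-Zade \cite{EG1} introduced geometric roots of the monodromy. Their Theorem~1 says that, for a chain or a loop, geometric roots of degree $c$ exist, that they share one reduced zeta function $\rz_f^{(1/c)}$, and that
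\begin{equation}\label{duality}
\rz_{f^T}^{(1/c^T)}(t)=\Bigl(\rz_f^{(1/c)*}(t)\Bigr)^{(-1)^{n-1}}.
\end{equation}

The second assertion needs a correction: it already fails for the polynomial which illustrates the theorem in \cite{EG1} (see the Example in Section~\ref{sec:dual}). One has to take roots which generate the group of diagonal symmetries of $f$. With this correction we prove the theorem for all chains and loops, with the same functions $\rz_f^{(1/c)}$ as in \cite{EG1}. We also recover the uncorrected statement in every case in which it is true.

The proof in \cite{EG1} computes the weights, solves a system of congruences and applies Varchenko's formula \cite{Var}, separately for chains and for loops. The simplest earlier proof known to us is in \cite{EG2}, where (\ref{duality}) is deduced from a more general duality between Burnside rings. It cuts the Milnor fibre along all coordinate tori, applies Varchenko's formula to each piece, and compares isotropy groups by means of a pairing between the symmetry groups of $f$ and $f^T$. We take from \cite{EG2} the idea of viewing geometric roots as generators of the symmetry group, but need none of these three steps. We cut the Milnor fibre once, by the hyperplane $x_1=0$. Off this hyperplane, its quotient by the symmetry group is the same variety for a chain and for a loop, and the Euler characteristic of that variety is found by solving a linear equation. No formula for Milnor numbers or Newton diagrams enters.

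For chains, induction by this hyperplane section goes back to P.~Orlik and R.~Randell \cite{OR} and was also used by U.~Varolgunes \cite{Vo}. They determine finer invariants, the integral monodromy and the Seifert form, and the product (\ref{chain}) below occurs in their work.

\section{Invertible polynomials}\label{sec:inv}

An \emph{invertible polynomial} is a sum $f=\sum_{i=1}^n\prod_{j=1}^n x_j^{E_{ij}}$ whose exponent matrix $E$ is non-singular. Its \emph{transpose} $f^T$ has the exponent matrix $E^T$ \cite{BH}. We order the monomials so that the \emph{canonical degree} $d=\det E$ is positive. The \emph{canonical weights} are the integers $w_j$ determined by
$$
E\,(w_1,\dots,w_n)^T=(d,\dots,d)^T.
$$
In particular $c=\gcd(w_1,\dots,w_n)$ divides $d$.

Chains and loops are the invertible polynomials
\begin{equation}\label{f}
f=x_1^{p_1}x_2+x_2^{p_2}x_3+\dots+x_n^{p_n}x_{n+1},\qquad p_i\ge1,
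\end{equation}
where $x_{n+1}=1$ for a \emph{chain} ($n\ge1$) and $x_{n+1}=x_1$ for a \emph{loop} ($n\ge2$). Their degrees are $p_1\cdots p_n$ and $p_1\cdots p_n+(-1)^{n-1}$ respectively. With the variables numbered backwards, $f^T$ is the polynomial of the same type with the exponents $p_n,\dots,p_1$.

As in \cite{EG1}, which relies on the classification \cite{KS}, the \emph{non-degenerate} invertible polynomials are understood to be the sums of chains and loops in disjoint sets of variables.

\section{Geometric roots of the monodromy}\label{sec:roots}

Let $G=G_f$ be the group of invertible diagonal matrices which preserve $f$, that is, each monomial of $f$. It acts on the Milnor fibre $V=V_f=f^{-1}(1)$. Put $\Gamma_\tau=\diag(e^{2\pi i\tau w_j/d})_j$, so that $f\circ\Gamma_\tau=e^{2\pi i\tau}f$. The \emph{monodromy transformation} is $h=h_f=\Gamma_1\in G$. Its order is $d/c$.

In \cite{EG1}, a \emph{geometric root} of $h$ of degree $c$ is a map $g=\Sigma^{-1}\Gamma_{1/c}$, where $\Sigma$ is diagonal, $\Sigma^c=1$ and $f\circ\Sigma=e^{2\pi i/c}f$. These two conditions say that $g^c=h$ and $f\circ g=f$. So the geometric roots are the solutions of $g^c=h$ in $G$, as in \cite[Section~5]{EG2}. We call such a root \emph{primitive} if it generates $G$.

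\begin{lemma}
If $G$ is cyclic of order $d$, then $h$ has a primitive geometric root.
\end{lemma}

\begin{proof}
Identify $G$ with $\ZZ/d\ZZ$. Since $h$ has order $d/c$, we have $h=ca$ with $a$ prime to $d/c$. Let $b$ be the product of the primes which divide $d$ but not $a$. Each prime factor of $d$ divides exactly one summand of $g=a+b\,d/c$. Hence $g$ is a generator, and $cg=h$.
\end{proof}

We use two standard facts about complex algebraic varieties. First, the Euler characteristic $\chi$ is additive under decompositions into locally closed subvarieties, and multiplicative for products and finite unramified coverings. Second, if $g$ is an automorphism of finite order of a variety $X$, and $X_m$ is the set of points whose orbits have length $m$, then the zeta function of $g$ is
\begin{equation}\label{orbits}
\prod_q\det\bigl(1-tg_*\mid H_q(X;\CC)\bigr)^{(-1)^q}=\prod_m(1-t^m)^{\chi(X_m)/m}.
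\end{equation}
This is the Lefschetz formula for the powers of $g$; see \cite[\S9]{Mi}.

For $g\in G$ we write $\zeta_g$ for its zeta function on $V$, and we put $\rz_g=\zeta_g/(1-t)$ and $\rz_f=\rz_h$. Formula (\ref{orbits}) gives $\rz_{g^k}=\rz_g^{(k)}$. In particular, the reduced zeta function of a geometric root is a formal root of $\rz_f$.

\section{Duality of zeta functions}\label{sec:dual}

\begin{theorem}\label{thm1}
Let $f$ be a chain or a loop in $n$ variables. Then $h_f$ has primitive geometric roots of degree $c$. They share one reduced zeta function $\rz_f^{(1/c)}$, and the duality {\rm(\ref{duality})} holds with respect to $d$.
\end{theorem}

\begin{proof}
The invertible diagonal matrices which preserve the first $n-1$ monomials of (\ref{f}) are
$$
\rho(s)=\diag\bigl(s,\ s^{-p_1},\ s^{p_1p_2},\ \dots,\ s^{(-1)^{n-1}p_1\cdots p_{n-1}}\bigr),\qquad s\in\CC^*.
$$
The last monomial is multiplied by $s^{(-1)^{n-1}d}$. So $G=\{\rho(s):s^d=1\}$ is cyclic of order $d$, as is well known \cite{Kr}, and primitive roots exist by the Lemma. We compute $\zeta_g$ for an arbitrary generator $g$ of $G$ by applying (\ref{orbits}) to
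$$
U=V\cap\{x_1\ne0\}\qquad\text{and}\qquad V'=V\cap\{x_1=0\}.
$$

\emph{The open part.} Each point with $x_1\neq0$ can be written uniquely as $\rho(s)(1,u_2,\dots,u_n)$. Put $u_{n+1}=s^{(-1)^{n-1}d}$. For both types, this makes $U$ a $d$-fold unramified covering of
$$
W_n=\bigl\{(u_2,\dots,u_{n+1})\in\CC^{n-1}\times\CC^*:\ u_2+u_2^{p_2}u_3+\dots+u_n^{p_n}u_{n+1}=1\bigr\}.
$$
Here $W_1=\{u_2=1\}$ is a point. Let $n\ge2$. Where $u_n=0$, the coordinate $u_{n+1}\in\CC^*$ is free, so this part of $W_n$ has $\chi=0$. Where $u_n\ne0$, the equation determines $u_{n+1}$, and the solution is non-zero exactly when $(u_2,\dots,u_n)\notin W_{n-1}$. Hence
$$
\chi(W_n)=\chi\bigl((\CC^{n-2}\times\CC^*)\setminus W_{n-1}\bigr)=-\chi(W_{n-1}),
$$
and $\chi(U)=(-1)^{n-1}d$. All orbits of $g$ in $U$ have length $d$, as the first coordinate shows. So $U$ contributes the factor $(1-t^d)^{(-1)^{n-1}}$ to $\zeta_g$.

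\emph{The hyperplane section.} For a loop, the last monomial vanishes when $x_1=0$, so every $\rho(s)$ preserves $V'$ and each $V'_m$. For any prime $\ell>\max p_i$ the group $\{\rho(s):s^\ell=1\}$ acts freely outside the origin, so $\ell$ divides $\chi(V'_m)$. Thus $\chi(V'_m)=0$ and
\begin{equation}\label{loop}
\rz_g(t)=(1-t^d)^{(-1)^{n-1}}(1-t)^{-1}.
\end{equation}
For a chain, $V'$ is empty if $n=1$, and otherwise it is the Milnor fibre of the chain with the exponents $p_2,\dots,p_n$. The element $g=\rho(s)$ restricts to a generator of the group of this shorter chain, because $s^{-p_1}$ has order $p_2\cdots p_n$. By induction,
\begin{equation}\label{chain}
\rz_g(t)=\prod_{j=0}^n\bigl(1-t^{p_{j+1}\cdots p_n}\bigr)^{(-1)^{n-j-1}},
\end{equation}
where the factor with $j=n$ is $(1-t)^{-1}$. Neither formula depends on $g$.

\emph{Duality.} The operation $\varphi\mapsto(\varphi^*)^{(-1)^{n-1}}$ fixes (\ref{loop}) and turns (\ref{chain}) into $\prod_{j=0}^n(1-t^{p_1\cdots p_j})^{(-1)^{j-1}}$. In both cases this is the effect of reversing the exponents, that is, of replacing $f$ by $f^T$.
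\end{proof}

The word ``primitive'' cannot be omitted.

\begin{example}
The chain $f=x_1^3x_2+x_2^4x_3+x_3^5$ from \cite{EG1} has the weights $16,12,12$, with $d=60$ and $c=4$. As $h$ has order $15$, we have $(h^4)^4=h$. So $h^4$ is a geometric root of degree $4$. In the original definition it comes from $\Sigma=\diag(1,i,i)$. If $g$ is a primitive root, then $h^4=g^{16}$, and (\ref{chain}) gives
$$
\rz_g(t)=\frac{(1-t^5)(1-t^{60})}{(1-t)(1-t^{20})},\qquad
\rz_{h^4}(t)=\frac{(1-t^{15})^4}{(1-t)(1-t^5)^3}.
$$
These functions differ. This contradicts the clause on all geometric roots in Theorems 1 and 2 of \cite{EG1}, and also the assertion in \cite[Section~5]{EG2} that every geometric root generates $G$.
\end{example}

The following statement says exactly when that clause is true.

\begin{proposition}
Let $G$ be cyclic of order $d$, let $g$ be a primitive geometric root, and let $e$ be the least common multiple of those $m$ for which $1-t^m$ has a non-zero exponent in $\rz_g$. The geometric roots of degree $c$ all have the same zeta function if and only if every prime factor of $e$ divides $d/c$.
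\end{proposition}

\begin{proof}
The geometric roots are the powers $g^k$ with $k\equiv1 \pmod{d/c}$. If $k$ is prime to $e$, then $\rz_g^{(k)}=\rz_g$. Otherwise $\rz_g^{(k)}\ne\rz_g$, since all $m$ which occur in $\rz_g^{(k)}$ divide the proper divisor $e/\gcd(e,k)$ of $e$. Finally, a prime divides some $k\equiv1\pmod{d/c}$ if and only if it does not divide $d/c$.
\end{proof}

By (\ref{loop}) and (\ref{chain}), one has $e=d$ for all loops and for all chains with $p_1\ge2$.

We turn to Theorem~2 of \cite{EG1}, which needs the same correction. Polynomials are now taken up to a permutation of the variables. Two families are exceptional:
\begin{itemize}
\item[(A)] $x^py+y^qx+z^r$ with $r=pq-1$ and $\gcd(p-1,q-1)=1$;
\item[(B)] $x^2y+y^r+z^r$ with $r$ odd.
\end{itemize}

\begin{theorem}\label{thm2}
Let $f\ne x^2+y^2+z^r$ be a non-degenerate invertible polynomial in three variables with a critical point at the origin. Suppose that $\rz_f$ has a formal root of degree $c$.
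\begin{itemize}
\item[{\rm 1)}] If $f$ is in neither family, then $h_f$ and $h_{f^T}$ have primitive geometric roots of degrees $c$ and $c^T$. Their reduced zeta functions do not depend on the choice of these roots and are Saito dual with respect to $d$.
\item[{\rm 2)}] In case {\rm(A)}, $\rz_f$ and $\rz_{f^T}$ have formal roots of degrees $c$ and $c^T$ which are Saito dual with respect to $d$.
\item[{\rm 3)}] In case {\rm(B)}, $\rz_{f^T}$ has no formal root of degree $c^T$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm1} we may assume that $f=f_0(x,y)+z^r$ with $r\ge2$. As in \cite{MO}, write $\prod(1-t^m)^{s_m}$ additively as $\sum s_m[m]$, and put $[1]=1$ and $[m][r]=\gcd(m,r)[\lcm(m,r)]$. Let $Z(g)$ denote $\rz_g$ in this notation.

Let $f_0$ have any number of variables for the moment, and let $d_0$ be its degree. For $g=(g_0,\varepsilon)$, with $g_0\in G_{f_0}$ and $\varepsilon\in\CC^*$ of order $r$, one has the Thom--Sebastiani formula (cf.\ \cite{ST})
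\begin{equation}\label{TS}
Z(g)=Z(g_0)\,(1-[r]).
\end{equation}
Indeed, the part of $V_f$ with $z=0$ is $V_{f_0}$, and the rest is an $r$-fold covering of the complement $Y$ of $V_{f_0}$ in its affine space. The zeta function of $g_0$ on $Y$ is $(1-t)/\zeta_{g_0}$, that is, $-Z(g_0)$. The orbits of $g$ over $Y_m$ have length $\lcm(m,r)$, so by (\ref{orbits}) the covering contributes $-Z(g_0)[r]$.

The group $G$ is the product of the groups of the chains and loops in $f$. It is cyclic exactly when their degrees are pairwise coprime, which is not so in the cases (A) and (B). Suppose that $G$ is cyclic. Then so is $G_{f^T}$, and the Lemma provides primitive roots. If $g$ generates $G$, then $g_0$ generates $G_{f_0}$ and $\varepsilon$ has order $r$. Since $[m][r]=[mr]$ for $m\mid d_0$, formula (\ref{TS}) gives
$$
Z(g)^*=-Z(g_0)^*\,(1-[r]),
$$
the duals being taken with respect to $d_0r$ and $d_0$. So the conclusion of Theorem~\ref{thm1} passes from $f_0$ to $f$. Applying this once, or twice for $x^p+y^q+z^r$, we obtain the conclusion of 1).

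Now let $G$ be non-cyclic. We must show that $f$ belongs to (A) or (B) and prove 2) and 3). Write $Z(h)=\sum s_m[m]$. The existence of a formal root implies
\begin{equation}\label{test}
\gcd(m^2,c)\mid s_m\qquad\text{for all }m.
\end{equation}
Indeed, the $c$th formal power of $[M]$ is $b[m]$ with $b=\gcd(M,c)$ and $m=M/b$. Here $m$ is prime to $c/b$, so $\gcd(m^2,c)$ divides $b$.

\smallskip
a) Let $f=x^p+y^q+z^r$ with $p,q,r\ge2$. Then $c=\gcd(pq,pr,qr)$ and $Z(h)=([p]-1)([q]-1)([r]-1)$. Let $p$ be the smallest exponent which has a common factor with another one; then $\gcd(p,c)>1$. No exponent is a proper divisor of $p$. Hence $s_p$ equals $1$, $2-p$ or $p^2-3p+3$, according as $p$ occurs once, twice or three times. The first case contradicts (\ref{test}). In the second, $p\mid c$, so $p=2$, which is excluded. In the third, $c=p^2$ and $0<s_p<p^2$, again contradicting (\ref{test}).

\smallskip
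In the other cases $f_0$ is a loop or a chain. Let $c_0$ be the greatest common divisor of its weights and put $N=d_0/c_0$. The weights of $f$ are $r$ times those of $f_0$, together with $d_0$. Thus
$$
c=\gcd(rc_0,d_0)=c_0\gcd(r,N),\qquad \gcd(r,c)=\gcd(r,d_0)>1.
$$
By (\ref{test}), $s_r\not\equiv1\pmod c$. We obtain $Z(h_{f_0})$ as the $c_0$th formal power of (\ref{loop}) or (\ref{chain}), and then $Z(h)$ from (\ref{TS}).

\smallskip
b) Let $f_0=x^py+y^qx$. Then $d_0=pq-1$, $c_0=\gcd(p-1,q-1)$ and
$$
Z(h)=-1+[r]-c_0[N]+c\,[\lcm(r,N)].
$$
Since $s_r\not\equiv1\pmod c$, we have $N=r$. Then $r\mid c$, and (\ref{test}) gives $r\mid c_0-1$. As $N>1$, neither $p$ nor $q$ is $1$, so both exceed $c_0$. Hence $r=(pq-1)/c_0>c_0$, and $c_0=1$. This is case (A). Here $f^T=f$, $c=r$, $d=r^2$, and $Z(h)=r[r]-1$ has the self-dual formal root $[d]-1$.

\smallskip
c) Let $f_0=x^py+y^q$ with $q\ge2$. Then $d_0=pq$, $c_0=\gcd(p,q-1)$, $q\mid N$ and
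$$
Z(h)=-1+[q]+[r]-[q][r]-c_0[N]+c\,[\lcm(r,N)].
$$
Since $s_r\not\equiv1\pmod c$, the number $r$ is one of $q$, $\lcm(q,r)$, $N$. Hence $q\mid r$, so that $q\mid c$ and $[q][r]=q[r]$. Now (\ref{test}) for $m=q,r,N$ gives
$$
[q]+[r]-c_0[N]\equiv0\pmod q
$$
coefficientwise. As $0<c_0<q$, none of the three terms vanishes modulo $q$, so none of the three indices can differ from both others. Therefore $q=r=N$ and $c_0=2$. It follows that $p=2$ and that $q$ is odd. This is case (B). The transpose $x^ry+y^2+z^r$ has a non-cyclic group and falls under c), but is not in (B). By the argument just given, $\rz_{f^T}$ has no formal root of degree $c^T$.
\end{proof}

\begin{remarks}
{\bf 1.} Theorem~\ref{thm2} contains the three assertions of \cite[Theorem~2]{EG1}, with ``geometric root'' corrected to ``primitive geometric root''. The Proposition again tells when the correction is unnecessary. The assumption of \cite{EG1} that $f^T$ also has a critical point is not needed. The division into the cases a), b), c) and the idea of testing single exponents $s_m$ come from \cite{EG1}.

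\noindent{\bf 2.} The gap in the proof for chains in \cite{EG1} is the inference that, if the common factors of an exponent $p_s$ and a certain numerator divide $c$, then the numerator divided by $c$ is prime to $p_s$. For the root $h^4$ in the Example, the numerator is $\pm16$ and $c=p_2=4$. The equivariant duality theorem of \cite{EG2} is not affected. Statements from both papers are quoted from their arXiv versions.
\end{remarks}

\begin{thebibliography}{EG2}

\bibitem[Ar]{Ar} V.~I.~Arnold: Critical points of smooth functions and their normal forms. Russian Math. Surveys {\bf 30}:5 (1975), 1--75.

\bibitem[BH]{BH} P.~Berglund, T.~H\"ubsch: A generalized construction of mirror manifolds. Nuclear Phys. B {\bf 393} (1993), 377--391.

\bibitem[EG1]{EG1} W.~Ebeling, S.~M.~Gusein-Zade: Monodromy of dual invertible polynomials. Mosc. Math. J. {\bf 11} (2011), 463--472; arXiv:1008.4021.

\bibitem[EG2]{EG2} W.~Ebeling, S.~M.~Gusein-Zade: Saito duality between Burnside rings for invertible polynomials. Bull. Lond. Math. Soc. {\bf 44} (2012), 814--822; arXiv:1105.1964.

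\bibitem[ET]{ET} W.~Ebeling, A.~Takahashi: Strange duality of weighted homogeneous polynomials. Compos. Math. {\bf 147} (2011), 1413--1433.

\bibitem[Kr]{Kr} M.~Kreuzer: The mirror map for invertible LG models. Phys. Lett. B {\bf 328} (1994), 312--318.

\bibitem[KS]{KS} M.~Kreuzer, H.~Skarke: On the classification of quasihomogeneous functions. Comm. Math. Phys. {\bf 150} (1992), 137--147.

\bibitem[Mi]{Mi} J.~Milnor: Singular Points of Complex Hypersurfaces. Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem[MO]{MO} J.~Milnor, P.~Orlik: Isolated singularities defined by weighted homogeneous polynomials. Topology {\bf 9} (1970), 385--393.

\bibitem[OR]{OR} P.~Orlik, R.~Randell: The monodromy of weighted homogeneous singularities. Invent. Math. {\bf 39} (1977), 199--211.

\bibitem[Sa]{Sa} K.~Saito: Duality for regular systems of weights. Asian J. Math. {\bf 2} (1998), 983--1047.

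\bibitem[ST]{ST} M.~Sebastiani, R.~Thom: Un r\'esultat sur la monodromie. Invent. Math. {\bf 13} (1971), 90--96.

\bibitem[Var]{Var} A.~N.~Varchenko: Zeta-function of monodromy and Newton's diagram. Invent. Math. {\bf 37} (1976), 253--262.

\bibitem[Vo]{Vo} U.~Varolgunes: Seifert form of chain type invertible singularities. arXiv:2002.10684.

\end{thebibliography}

\end{document}
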